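\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\rea}{{\rm Re}\,}
\newcommand{\ima}{{\rm Im}\,}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Clos}{Clos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\sloppy
\title[Classification of differentiation-invariant subspaces]
{Classification of differentiation-invariant subspaces with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
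We classify the differentiation-invariant subspaces of $C^\infty(a,b)$ with
discrete spectrum. Baranov and Belov determined when such a subspace is
uniquely defined by its spectrum and residual interval. We parametrize all
subspaces with given data by de Branges spaces and show that they form either a
single point or a chain isomorphic to $[0,1]$ or $[0,1)$. If the residual
interval is compact, each of them is described by one growth condition, and also
by two local convolution equations. Without the assumption on the spectrum,
every operator on a nuclear Fr\'echet space occurs as a subquotient of
differentiation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $D$ be the operator $u\mapsto u'$ on the Fr\'echet space $C^\infty(a,b)$. By
a {\it $D$-invariant subspace} we mean a proper closed subspace $L$ with
$DL\subset L$. According to L.~Schwartz \cite{Sch}, a translation-invariant
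subspace of $C^\infty(\RR)$ can be recovered from the exponential monomials in
it. For $D$-invariant subspaces this fails, as is seen from the space $L_I$ of
functions vanishing with all derivatives on an interval $I$.

A.~Aleman and B.~Korenblum \cite{AK} showed that the spectrum $\sigma(D|_L)$ is
either $\CC$ or a discrete (possibly void) set of eigenvalues. To every $L$ one
can attach two invariants. Its {\it set of frequencies} $\Lambda$ contains
$\lambda$ with multiplicity $m$ if $t^ke^{i\lambda t}\in L$ exactly for
$0\le k<m$; we write $\EE(\Lambda)$ for the span of these monomials. Its
{\it residual interval} is the smallest relatively closed interval $I$ with
$L_I\subset L$. The subspace {\it admits spectral synthesis} if it equals
$$
L_0=\overline{L_I+\EE(\Lambda)}.
$$
It was asked in \cite{AK} whether this is always so for discrete spectrum. Let
$r(\Lambda)$ be the infimum of those $\rho>0$ for which $\EE(\Lambda)$ is not
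dense in $L^2(-\rho,\rho)$.

\begin{theorem}[\cite{ABB,Abu17}]
\label{known}
A $D$-invariant subspace with discrete spectrum admits spectral synthesis if $I$
is not compact or if $2r(\Lambda)<|I|$.
\end{theorem}

The case of a one-point interval being elementary, from now on we normalize
$I=[-\pi,\pi]\subset(a,b)$. Let $\EE_\pi$ be the space of Fourier transforms
$\hat\phi(z)=\phi(e^{izt})$ of distributions supported in $I$. Call $\Lambda$
{\it admissible} if a nonzero function in $\EE_\pi$ vanishes on $\Lambda$, with
multiplicities, and {\it critical} if in addition $r(\Lambda)=\pi$. Only
admissible sets occur as sets of frequencies. We denote by $\LL(\Lambda)$ the
family of all $D$-invariant subspaces with discrete spectrum, frequencies
$\Lambda$ and residual interval $I$. For admissible noncritical $\Lambda$ it
reduces to $L_0$; for critical $\Lambda$ it may be larger \cite{ABB}. Put
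$$
G(z)=z^me^{\beta z}\prod_{\lambda\in\Lambda,\ \lambda\ne0}
\Big(1-\frac z\lambda\Big)e^{z\,\rea(1/\lambda)},
$$
where $m$ is the multiplicity of $0$, and
$\beta=-\lim_{R\to\infty}\sum_{0<|\lambda|<R}\rea(1/\lambda)$ if this limit
exists, $\beta=0$ otherwise. Thus $G$ is the principal value product whenever
the latter converges. With $\PP W_\pi$ the Paley--Wiener space, put
$$
\HH_\Lambda=\{f\text{ entire}:\ Gf\in\PP W_\pi\},\qquad \|f\|=\|Gf\|_{L^2(\RR)}.
$$
This is a de Branges space if it is nonzero \cite{Bel}, and its dimension is the
codimension of the closure of $\EE(\Lambda)$ in $L^2(I)$. A.~Baranov and
Yu.~Belov solved the uniqueness problem in these terms.

\begin{theorem}[{\cite[Theorems 1.3, 1.4]{BB}}]
\label{bb}
Let $\Lambda$ be critical and $\dim\HH_\Lambda=\infty$. Then
$\LL(\Lambda)=\{L_0\}$ if and only if the polynomials belong to $\HH_\Lambda$
and their closure has codimension at most one. In any case $\LL(\Lambda)$ is
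totally ordered by inclusion.
\end{theorem}

N.~F.~Abuzyarova \cite{Abu20} later obtained a weighted criterion of synthesis
for subspaces whose annihilator has one generator. A.~Aleman and A.~Bergman
\cite{AB} described the subspaces with void spectrum for a large class of
operators generalizing $D$. These results do not tell what the elements of
$\LL(\Lambda)$ are, or how many there are, when uniqueness fails. We answer both
questions.

For a subspace $\HH\subset\HH_\Lambda$ put
$$
L(\HH)=\Big\{u\in C^\infty(a,b):\ \int_Iu^{(k)}h\,dt=0\ \text{ for all }k\ge0
\text{ and } h\in L^2(I)\text{ with }\hat h\in G\HH\Big\}.
$$
Let $\PP$ be the set of polynomials, and let $\PP\HH$ be the set of
{\it finite} sums $\sum p_jf_j$ with $p_j\in\PP$, $f_j\in\HH$. Our main result
is the following.

\begin{theorem}
\label{main}
Let $\Lambda$ be critical.
\begin{enumerate}
\item[(i)] If $\HH$ is an infinite-dimensional de Branges subspace of
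$\HH_\Lambda$, then $L(\HH)\in\LL(\Lambda)$ and
$\widehat{L(\HH)^\perp}=G\cdot\PP\HH$.
\item[(ii)] For two such subspaces $\HH_1\subset\HH_2$, we have
$L(\HH_1)=L(\HH_2)$ if and only if $\dim(\HH_2\ominus\HH_1)\le1$.
\item[(iii)] The subspaces $L(\HH)$ from {\rm(i)} exhaust $\LL(\Lambda)$, unless
$G=\hat\phi\in\EE_\pi$ for a distribution $\phi\notin C^\infty(\RR)$. In that
case there is exactly one more element, the {\rm exceptional subspace}
$\{u:\phi(u^{(k)})=0,\ k\ge0\}$.
\end{enumerate}
\end{theorem}

In particular, an individual subspace $L(\HH)$ admits spectral synthesis exactly
when $\HH$ has codimension at most one in $\HH_\Lambda$. The next theorem shows
that a single failure of synthesis produces a continuum of failures.

\begin{theorem}
\label{order}
Let $\Lambda$ be critical. The ordered set $(\LL(\Lambda),\subset)$ is
\begin{enumerate}
\item[(i)] a single point, if $\dim\HH_\Lambda<\infty$, or if
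$\PP\subset\HH_\Lambda$ and $\dim(\HH_\Lambda\ominus\Clos\PP)\le1$;
\item[(ii)] isomorphic to $[0,1]$, if $G\in\EE_\pi$ and we are not in case {\rm(i)};
\item[(iii)] isomorphic to $[0,1)$, if $G\notin\EE_\pi$.
\end{enumerate}
\end{theorem}

All three cases occur. Theorem \ref{order} contains Theorem \ref{bb}, which is
not used in the proof. The subspaces can also be described without reference to
de Branges spaces.

\begin{theorem}
\label{descr}
Let $\Lambda$ be admissible and $L\in\LL(\Lambda)$.
\begin{enumerate}
\item[(i)] There is $\Phi\in\widehat{L^\perp}$ such that $\Phi/G$ has only real
zeros and
$$
\widehat{L^\perp}=\big\{F\in\EE_\pi:\ F|_\Lambda=0,\ \
(F/\Phi)(iy)=O(|y|^N),\ |y|\to\infty,\text{ for some }N\big\}.
$$
\item[(ii)] Unless $L$ is exceptional, there are $\phi_1,\phi_2\in C^\infty(\RR)$
supported in $I$ such that
$$
L=\Big\{u:\ \int_I u^{(k)}\phi_1\,dt=\int_I u^{(k)}\phi_2\,dt=0,\ \ k\ge0\Big\}.
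$$
For critical $\Lambda$, one distribution can replace the pair $\phi_1,\phi_2$ if
and only if $L$ is the largest element of $\LL(\Lambda)$.
\end{enumerate}
\end{theorem}

For subspaces admitting synthesis, descriptions by two generators are due to
Abuzyarova \cite{Abu16}. Part (i) is in the spirit of \cite[Theorem 26]{dB} and
of the description of de Branges subspaces by majorants in \cite{BW}.

One would like to remove the remaining hypothesis, the discreteness of the
spectrum. The structure of subspaces with spectrum $\CC$ is mentioned as not
understood in \cite{AB}. We do not classify them. Instead we solve the uniqueness
problem without this hypothesis, and show that a classification would have to
include the invariant subspaces of all operators on nuclear Fr\'echet spaces.

\begin{theorem}
\label{wild}
{\rm(i)} Let $\Lambda$ be admissible. If $\dim\HH_\Lambda<\infty$, then $L_0$ is
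the only $D$-invariant subspace with frequencies $\Lambda$ and residual interval
$I$. Otherwise there is a continuum of pairwise incomparable such subspaces.

{\rm(ii)} Let $S$ be a continuous linear operator on a nuclear Fr\'echet space
$X$. There are $D$-invariant subspaces $L_1\subset L_2$, both with residual
interval $I$ and without exponentials, such that the operator induced by $D$ on
$L_2/L_1$ is similar to $S$.
\end{theorem}

Taking for $S$ the operator of Atzmon \cite{At}, which has no nontrivial closed
invariant subspaces, we get $L_1\subset L_2$ with $\dim L_2/L_1=\infty$ and no
$D$-invariant subspace strictly between them. By Theorem \ref{order}, this never
happens inside $\LL(\Lambda)$.

The idea of attaching de Branges spaces to $D$-invariant subspaces comes from
\cite{BB}. Our main new step is Proposition \ref{key}, which says that $\PP\HH$
is automatically closed. It rests on the fact that an infinite-dimensional
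member of the chain never has codimension two in another member. For the top of
the chain this is \cite[Theorem 2.9]{BB}, deduced there from the hereditary
completeness theorem of \cite{BBB}. An analogue for spectral measures on $\ZZ$
is proved in \cite{BeBo}. We use only a lemma of Riemann--Lebesgue type.

Section \ref{tools} collects the tools. Theorems \ref{main}--\ref{wild} are
proved in Sections \ref{pmain}--\ref{pwild}. Section \ref{ex} contains examples,
including a spectrum for which the whole chain is written down.

\medskip
\noindent{\bf Notations.} We put $f^*(z)=\overline{f(\bar z)}$. The {\it hull}
of $\hat\phi$ is the convex hull of the support of $\phi$. We write
$U\lesssim V$ if $U\le CV$ for a constant $C$, and $U\asymp V$ if
$U\lesssim V\lesssim U$.

\section{De Branges theory}
\label{tools}

\subsection{Classical theory}
All de Branges spaces and subspaces in this paper are nonzero and have no common
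zeros. By \cite[Theorem 23]{dB}, a Hilbert space $\HH$ of entire functions
without common zeros is a de Branges space if and only if point evaluations are
continuous and the maps $f\mapsto f^*$ and $f\mapsto f\frac{z-\bar w}{z-w}$ (for
a nonreal zero $w$ of $f$) act isometrically in $\HH$. In such a space any zero
may be divided out. The reproducing kernel has the form
$$
K(z,w)=\frac{B(z)\overline{A(w)}-A(z)\overline{B(w)}}{\pi(z-\bar w)},
$$
where $A,B$ are real entire functions with real zeros and $\ima(B/A)>0$ in the
upper half-plane. Taking $w=\pm i$ we see that $A\in\HH+z\HH$. By the Herglotz
representation, $K(iy,iy)=|A(iy)|^2\,\ima(B/A)(iy)/(\pi y)\lesssim|A(iy)|^2$ for
$|y|\ge1$. Hence
\begin{equation}
\label{major}
|f(iy)|\lesssim\|f\|\,|A(iy)|,\qquad f\in\HH,\ |y|\ge1.
\end{equation}

\begin{theorem}[{\cite[Theorems 35, 40]{dB}}]
\label{dbth}
The de Branges subspaces of a de Branges space are totally ordered by inclusion.
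Every de Branges space of dimension greater than one has a proper de Branges
subspace.
\end{theorem}

We also need two facts from \cite[Lectures 16, 17]{Lev}. By Krein's theorem, an
entire function $F$ of bounded type in both half-planes has exponential type
$\limsup_{|y|\to\infty}|y|^{-1}\log|F(iy)|$. Further, a nonzero $F\in\EE_\pi$
with hull $[\gamma-\rho,\gamma+\rho]$ is of bounded type in both half-planes,
and it has $(2\rho/\pi+o(1))R$ zeros in $|z|<R$. Its zeros $w\ne0$ satisfy
$\sum|\ima(1/w)|<\infty$, the limit $\lim_{R\to\infty}\sum_{|w|<R}1/w$ exists,
and
\begin{equation}
\label{cart}
F(z)=Cz^le^{i\gamma z}\lim_{R\to\infty}\prod_{0<|w|<R}\Big(1-\frac zw\Big).
\end{equation}

\subsection{A scale of de Branges spaces}
Let $\Lambda$ be admissible. Put $\VV=\{f\text{ entire}:Gf\in\EE_\pi\}$ and, for
$n\in\ZZ$,
$$
d\mu_n=\frac{|G(x)|^2\,dx}{(1+x^2)^n},\qquad
\|f\|_n=\|f\|_{L^2(\mu_n)},\qquad \VV_n=\{f\in\VV:\|f\|_n<\infty\}.
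$$
Then $\VV_0=\HH_\Lambda$ and $\VV=\bigcup_n\VV_n$. The space $G\VV_n$ is the
Fourier image of a closed subspace of the Sobolev space $H^{-n}(\RR)$,
consisting of distributions supported in $I$. So $\VV_n$ is a Hilbert space with
continuous point evaluations, and the embedding $\VV_n\subset\VV_{n+1}$ is
compact. For $f\in\VV$ we have $f\in\VV_n$ if and only if $zf\in\VV_{n+1}$.
Division by $z-w$ maps $\{f\in\VV_n:f(w)=0\}$ boundedly into $\VV_{n-1}$.

A nonzero linear space $M\subset\VV$ is called {\it stable} if $f/(z-w)\in M$
whenever $f\in M$ and $f(w)=0$. A stable space has no common zeros. For $e\in M$
with $e(w)\ne0$ put
$$
R^e_wf=\frac{f-f(w)e/e(w)}{z-w}.
$$
Stability at $w$ means that $R^e_wM\subset M$. Hence the closure in $\VV_n$ of a
stable subspace of $\VV_n$ is stable.

\begin{lemma}
\label{crit}
The space $\VV_n$ is a de Branges space if it is nonzero. If $\Lambda$ is
critical, then
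\begin{enumerate}
\item[(i)] every nonzero function in $G\VV$ has hull $I$;
\item[(ii)] if a nonzero $f\in\VV$ has finitely many zeros, then $f\in\PP$ and
$G\in\EE_\pi$;
\item[(iii)] the closed stable subspaces of $\VV_n$ are exactly its de Branges
subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
If a hull were smaller than $I$, a translation and a mollification would give
$r(\Lambda)<\pi$. This proves (i). In (ii), dividing out the zeros of $f$ we get
a zero-free $e\in\VV$. By (i) and \eqref{cart}, $Ge$ is a constant multiple of
the principal value product over $\Lambda$, that is, of $G$.

For the remaining claims we reflect zeros, as in \cite[Theorem 2.6]{BB}; see
also \cite{Mal}. Let $M$ be a closed stable subspace of $\VV_n$. Only invariance
under $f\mapsto f^*$ has to be checked. Let $0\ne f\in M$ have nonreal zeros
$w_j$, and let $\gamma$ be the midpoint of the hull of $Gf$. The functions
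$f\prod_{j\le k}\frac{1-z/\bar w_j}{1-z/w_j}$ belong to $M$, have equal norms
and converge pointwise, hence weakly, to some $f_\infty\in M$. By \eqref{cart}
and the definition of $G$,
$$
f(z)=Cz^le^{(\alpha+i\gamma)z}\prod_{f(w)=0,\ w\ne0}\Big(1-\frac zw\Big)
e^{z\,\rea(1/w)},\qquad\alpha\in\RR.
$$
So $f^*$ is a constant multiple of $e^{-2i\gamma z}f_\infty$. In the critical
case $\gamma=0$, and $f^*\in M$. In general, \eqref{cart} shows that the hull of
$Gf_\infty$ has midpoint $\gamma$. The hull of $Gf^*$ is then its mirror image,
whence $f^*\in\VV_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{pmain}

\subsection{Preliminary steps}
In the first two subsections $\Lambda$ is any admissible set. A linear space
$W\subset\VV$ is called {\it closed} if $W\cap\VV_n$ is closed in $\VV_n$ for
every $n$, and a {\it module} if it is nonzero, closed and $zW\subset W$. The
following duality is essentially known; compare \cite[Proposition 3.1]{AK}.

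\begin{lemma}
\label{dual}
The map $L\mapsto W=G^{-1}\widehat{L^\perp}$ is an inclusion-reversing bijection
from the $D$-invariant subspaces containing $L_0$ onto the modules. The set of
frequencies of $L$ is $\Lambda$ if and only if $W$ has no common zeros. If this
holds, the spectrum of $D|_L$ is discrete if and only if $W$ is stable.
\end{lemma}

\begin{proof}
We have $\widehat{L_0^\perp}=G\VV$, and the transpose of $D$ is multiplication by
$iz$. For the first claim we must check that a subspace of $L_0^\perp$ is
weak-star closed if and only if the corresponding $W$ is closed. The natural map
of $\VV_n$ into the dual of $C^\infty(a,b)$ is weak to weak-star continuous,
which gives necessity. If $W$ is closed, the balls of $W\cap\VV_n$ are weakly
compact, so their images are weak-star compact. Every equicontinuous subset of
$L_0^\perp$ corresponds to a bounded subset of some $\VV_n$, and the
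Krein--\v{S}mulian theorem gives sufficiency. The second claim is clear.

Suppose that $D-i\lambda$ is bijective on $L$, and let $\phi\in L^\perp$,
$\hat\phi(\lambda)=0$. Then $\phi=\psi\circ(D-i\lambda)$, where
$\hat\phi=i(z-\lambda)\hat\psi$, and $\psi$ annihilates $(D-i\lambda)L=L$. So, if
the spectrum is discrete, $W$ is stable at all points outside a discrete set.
For a remaining point $w$, take $e\in W$ with $e(w)\neq0$ and let $v\to w$ in
the inclusion $R^e_vf\in W$.

Conversely, let $W$ be stable and $\lambda\notin\Lambda$. Choose
$\phi_0\in L^\perp$ with $\hat\phi_0(\lambda)=1$. For $v\in L$ there is a unique
solution of $u'-i\lambda u=v$ with $\phi_0(u)=0$. Every $\phi\in L^\perp$ equals
$\hat\phi(\lambda)\phi_0+\psi\circ(D-i\lambda)$ with $\psi\in L^\perp$, whence
$u\in L$. Thus $D-i\lambda$ is bijective on $L$.
\end{proof}

By Lemma \ref{crit}(i), for critical $\Lambda$ the family $\LL(\Lambda)$
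corresponds to the family of all stable modules.

Let $M$ be a closed stable subspace of $\VV_n$. Fix $e\in M$ with $e(0)=1$ and
put $R=R^e_0$. This operator maps $\VV_k$ boundedly into $\VV_{k-1}$ for
$k\ge n$. Since $f=f(0)e+zRf$ and $R(zf)=f$, we have
\begin{equation}
\label{pm}
\PP M=\{f\in\VV:\ R^kf\in M\text{ for some }k\}.
\end{equation}
The identity $R^e_w(pf)=\frac{p-p(w)}{z-w}f+p(w)R^e_wf$ shows that $\PP M$ is
stable. It also follows from \eqref{pm} that, for a stable module $W$,
\begin{equation}
\label{gen}
W=\PP(W\cap\VV_n)\qquad\text{whenever }W\cap\VV_n\ne\{0\}.
\end{equation}

The operator $R_w^e$ is compact on $\VV_n$. It induces an operator $T_w$ on
$\VV_n/M$, which does not depend on the choice of $e\in M$ with $e(w)\ne0$.
Since $R^e_wf/e$ is the difference quotient of $f/e$, we have
$T_w-T_v=(w-v)T_wT_v$. Thus, for $T=T_0$, the operator $1+wT_w$ is the inverse
of $1-wT$. Consequently, $T$ is compact and quasinilpotent, and
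\begin{equation}
\label{res}
T_w=\sum_{k\ge0}w^kT^{k+1},\qquad w\in\CC.
\end{equation}
In particular, a closed subspace $M'$ with $M\subset M'\subset\VV_n$ is stable
if and only if $M'/M$ is $T$-invariant.

\subsection{Key proposition}

\begin{lemma}
\label{rl}
If $f\in\VV_n$, $f(w_j)=0$ and $|w_j|\to\infty$, then $\|f/(z-w_j)\|_n\to0$.
\end{lemma}

\begin{proof}
Along the points with $|\ima w_j|\ge1$ this follows by dominated convergence.
For the other points apply dominated convergence on the line $\RR+2i$. The norms
of $F\in G\VV_n$ in $L^2((1+x^2)^{-n}dx)$ over $\RR$ and over $\RR+2i$ are
equivalent, since multiplication by $e^{\pm2t}$ is bounded on the elements of
$H^{-n}(\RR)$ supported in $I$.
\end{proof}

\begin{lemma}
\label{pic}
Let $M$ be an infinite-dimensional closed subspace of $\VV_n$ and
$0\ne f\in\VV$. There is $g\in M$ such that $f+cg$ has infinitely many zeros for
all $c\in\CC$ with at most two exceptions.
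\end{lemma}

\begin{proof}
The entire functions which are rational multiples of $f$ form a space of
countable dimension. By Baire's theorem it does not contain $M$. Choose
$g\in M$ outside this space and apply Picard's theorem to the transcendental
meromorphic function $f/g$.
\end{proof}

\begin{proposition}
\label{key}
Let $M$ be an infinite-dimensional closed stable subspace of $\VV_n$. Then
$\PP M$ is a stable module, and $M$ has codimension at most one in
$\PP M\cap\VV_n$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that $\ker T^k=\ker T$ for all $k\ge1$. Let
$T^k\xi=0$, where $0\ne\xi\in\VV_n/M$. By Lemma \ref{pic}, the class $\xi$
contains a function $f$ with infinitely many zeros $w_j$. Then $T_{w_j}\xi$ is
the class of $f/(z-w_j)$, and it tends to zero by Lemma \ref{rl}. On the other
hand, by \eqref{res}, $T_w\xi$ is a polynomial in $w$. Hence this polynomial
vanishes identically, and $T\xi=0$.

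{\bf Step 2.} Next, $\dim\ker T\le1$. Otherwise there is a nonzero
$f\in\VV_n\ominus M$ with $f(i)=0$ whose class lies in $\ker T$. By \eqref{res}
this class lies in $\ker T_i$, that is, $f/(z-i)\in M$. But then
$$
0=\ima\Big(\frac f{z-i},f\Big)_n=\int_\RR\frac{|f(x)|^2}{1+x^2}\,d\mu_n(x)>0.
$$

{\bf Step 3.} By \eqref{pm} and Step 1, $\tilde M=\PP M\cap\VV_n$ is the preimage
of $\ker T$ in $\VV_n$. So it is closed and $\dim\tilde M/M\le1$. For $k\ge0$,
the space $\PP M\cap\VV_{n+k}$ is the preimage of $\tilde M$ under the bounded
map $R^k:\VV_{n+k}\to\VV_n$. Therefore $\PP M$ is closed.
\end{proof}

\subsection{End of the proof}
Let $\Lambda$ be critical. By definition, $L(\HH)$ is the annihilator of the
distributions with transforms in $G\cdot\PP\HH$. So (i) follows from Lemma
\ref{crit}, Lemma \ref{dual} and Proposition \ref{key}.

If $\PP\HH_1=\PP\HH_2$, then $\HH_2\subset\PP\HH_1\cap\VV_0$, and
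$\dim(\HH_2\ominus\HH_1)\le1$ by Proposition \ref{key}. Conversely, let the
codimension be one, and consider $T$ for $M=\HH_1$. The line $\HH_2/\HH_1$ is
invariant under this quasinilpotent operator, so it lies in $\ker T$. By
\eqref{pm}, $\HH_2\subset\PP\HH_1$. This proves (ii).

Let $W$ be a stable module. If it contains a nonzero function with infinitely
many zeros, then, dividing them out, we see that $\HH=W\cap\VV_0$ is
infinite-dimensional. It is a de Branges subspace, and $W=\PP\HH$ by
\eqref{gen}. Otherwise Lemma \ref{crit}(ii) gives $G=\hat\phi\in\EE_\pi$ and
$W=\PP$. It remains to decide when $\PP$ is closed. If $\phi$ is smooth, then
$\PP\subset\VV_0$, and $\PP$ is not closed by Baire's theorem. If $\phi$ is not
smooth, then $z^k\notin\VV_0$ for some $k$. In this case the polynomials in
$\VV_n$, $n\ge0$, have degree less than $k+n$. So $\PP$ is a stable module, and
it is not of the form $\PP\HH$ with $\dim\HH=\infty$. This proves (iii). \qed

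\section{Proof of Theorem \ref{order}}
\label{porder}

We study the family $\mathfrak M$ of stable modules, whose order is opposite to
that of $\LL(\Lambda)$. Fix $n\ge0$ such that $1\in\VV_n$ if $G\in\EE_\pi$, and
put $n=0$ otherwise. By Theorem \ref{main}, $W\cap\VV_n\ne\{0\}$ for every
$W\in\mathfrak M$. By \eqref{gen}, $W$ is determined by this intersection.

\medskip
{\bf Step 1.} By Lemma \ref{crit} and Theorem \ref{dbth}, $\mathfrak M$ is
totally ordered. Its largest element is $\VV$. Every nonempty subfamily has a
supremum, namely the intersection of its upper bounds. Let $\{h_k\}$ be an
orthonormal basis of $\VV_n$, and let $P_W$ be the orthogonal projection onto
$W\cap\VV_n$. The function $W\mapsto\sum_k2^{-k}\|P_Wh_k\|_n^2$ is strictly
increasing, so $\mathfrak M$ embeds into $\RR$.

\medskip
{\bf Step 2.} We show that between any $W_1\subsetneq W_2$ in $\mathfrak M$ there
is a third element. Put $M_j=W_j\cap\VV_n$ and consider $T$ on $\VV_n/M_1$. By
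\eqref{pm} it is injective. Since it is also quasinilpotent, all its nonzero
invariant subspaces are infinite-dimensional.

By the Aronszajn--Smith theorem \cite{AS}, a compact operator on an
infinite-dimensional complex Hilbert space has a nontrivial closed invariant
subspace. Applying this twice, we find closed stable subspaces
$$
M_1\subsetneq M\subsetneq M'\subsetneq M_2 .
$$
Here $\dim M=\infty$ and $\dim M_2/M\ge2$. By Proposition \ref{key},
$\PP M\in\mathfrak M$ and $W_1\subsetneq\PP M\subsetneq W_2$.

A densely ordered set which embeds into $\RR$ has a countable order-dense
subset. By Cantor's characterization of intervals, $\mathfrak M$ is therefore a
point, or is isomorphic to $[0,1]$ or to $(0,1]$.

\medskip
{\bf Step 3.} Let $G\notin\EE_\pi$. By Lemma \ref{crit}(ii), all de Branges
subspaces of $\VV_0$ are infinite-dimensional. Given $W\in\mathfrak M$, two
applications of Theorem \ref{dbth} give a de Branges subspace $\HH$ of
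$W\cap\VV_0$ of codimension at least two. Then $\PP\HH\subsetneq W$ by Theorem
\ref{main}(ii). So $\mathfrak M$ has no least element, which proves (iii).

Let $G\in\EE_\pi$. The constants form a closed stable subspace of $\VV_n$, which
is comparable with each $W\cap\VV_n$. Hence every $W\in\mathfrak M$ contains
$1$. Put
\begin{equation}
\label{least}
W_*=\PP\quad\text{if }\PP\not\subset\VV_0,\qquad
W_*=\PP\cdot\Clos_{\VV_0}\PP\quad\text{if }\PP\subset\VV_0.
\end{equation}
This is a stable module, and it is the smallest module containing $1$. So it is
the least element of $\mathfrak M$, and $\mathfrak M$ is a point exactly when
$W_*=\VV$. In the first case of \eqref{least} this means that
$\dim\VV_0<\infty$, by Lemma \ref{crit}(ii). In the second case it means that
$\dim(\VV_0\ominus\Clos\PP)\le1$, by Theorem \ref{main}(ii). Finally, each of the
conditions in (i) implies $G\in\EE_\pi$. \qed

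\section{Proof of Theorem \ref{descr}}
\label{pdescr}

Let $W$ be the stable module corresponding to $L$. If $\Lambda$ is not critical,
then $W=\VV$ by Theorem \ref{known}.

\subsection{The growth condition}
Choose $n$ with $W\cap\VV_n\neq\{0\}$. By Lemma \ref{crit} this is a de Branges
space. Let $A$ be its function from Section \ref{tools}, and put $\Phi=GA$. Then
$A\in W$. By \eqref{major} and \eqref{gen}, $f/A$ grows at most polynomially on
$i\RR$ for every $f\in W$.

Conversely, let $f\in\VV$ and $(f/A)(iy)=O(|y|^N)$, where $N\ge0$ is an integer.
Increase $n$ so that $f,A\in\VV_n$, and put $M=W\cap\VV_n$. For
$h\in\VV_n\ominus M$, by \eqref{res}, the function
$\Psi(w)=\sum_{k\ge0}w^k(R^{k+1}f,h)_n$ is entire, and for nonreal $w$
$$
\Psi(w)=(R^A_wf,h)_n=\int_\RR\frac{f\bar h\,d\mu_n}{x-w}
-\frac{f(w)}{A(w)}\int_\RR\frac{A\bar h\,d\mu_n}{x-w}.
$$
Cauchy transforms of finite measures are of bounded type in both half-planes,
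and so is $f/A=Gf/GA$. Moreover, $\Psi(iy)=O(|y|^{N-1})$. By Krein's theorem
$\Psi$ has zero exponential type, and by the Phragm\'en--Lindel\"of principle it
is a polynomial of degree less than $N$. Thus $R^{N+1}f\perp h$ for all such
$h$. Hence $R^{N+1}f\in M$ and $f\in W$. This proves (i).

\subsection{Two equations}
Assume that $L$ is not exceptional. Then $\dim(W\cap\VV_0)=\infty$; in the
noncritical case this holds because $r(\Lambda)<\pi$. Consider the Fr\'echet
space $Y=\bigcap_{n\in\ZZ}(W\cap\VV_n)$. The functions in $GY$ are transforms of
smooth functions supported in $I$. So we need $f_1,f_2\in Y$ such that the
smallest module containing them is $W$.

\medskip
{\bf Step 1.} {\it Every closed subspace of $\VV$ containing $Y$ contains $W$.}
By Lemma \ref{pic}, $W$ is spanned by nonzero functions with infinitely many
zeros. Let $g_0\in W\cap\VV_n$ be such a function, and let $\varepsilon>0$. We
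divide it by a sparse product, as in \cite[Theorem 2.8]{BB}. Define
$g_k=g_{k-1}/(1-z/w_k)\in W\cap\VV_{n-k}$, where $w_k$ is a zero of $g_{k-1}$.
By Lemma \ref{rl}, $w_k$ can be taken so large that
$$
\|g_k-g_{k-1}\|_{n-k+2}=\Big\|\frac{zg_{k-1}}{z-w_k}\Big\|_{n-k+2}
<\varepsilon2^{-k}.
$$
For each $m$, a tail of the sequence $\{g_k\}$ converges in $\VV_m$. The limit
$g_\infty$ belongs to $Y$, and $\|g_\infty-g_0\|_{n+1}<\varepsilon$.

\medskip
{\bf Step 2.} {\it There is a nonzero $g\in Y$ which lies in no stable module
$W'\subsetneq W$.} There is a countable family of closed subspaces
$W_k\subsetneq W$ such that every such $W'$ lies in one of them. For critical
$\Lambda$ this follows from Theorem \ref{order}. For noncritical $\Lambda$,
Theorem \ref{known} shows that the residual interval corresponding to $W'$ is
smaller than $I$. So we may take the subspaces of those $f\in\VV$ for which the
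hull of $Gf$ lies in $[-\pi+1/k,\pi]$, respectively in $[-\pi,\pi-1/k]$. They are
proper, since a hull can be translated to touch either endpoint of $I$. By Step
1, each $Y\cap W_k$ is a proper closed subspace of $Y$, and Baire's theorem
provides $g$.

Let $Z\subset Y$ be the space of entire functions which are rational multiples of
$g$. It is stable and has infinite countable dimension. By Proposition
\ref{key}, $\PP\cdot\Clos_{\VV_0}Z$ is a stable module, and by the choice of $g$
it equals $W$. Therefore every module containing $Z$ contains $W$.

\medskip
{\bf Step 3.} Let $\overline Z$ be the closure of $Z$ in $Y$. For $h\in Z$ and
$k\ge1$ the set
$$
U_{h,k}=\big\{(f_1,f_2)\in\overline Z\times\overline Z:\
\|q_1f_1+q_2f_2-h\|_0<1/k\ \text{ for some }q_1,q_2\in\PP\big\}
$$
is open. It is also dense. Indeed, given $f_1,f_2\in Z$, take a least common
denominator to write $f_j=p_jg_1$ and $h=pg_1$, with $g_1\in Z$ and
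$p,p_j\in\PP$. After an arbitrarily small change of their constant terms, $p_1$
and $p_2$ are coprime, and the equation $q_1p_1+q_2p_2=p$ is solvable.

By Baire's theorem, some pair $(f_1,f_2)$ lies in $U_{h,k}$ for all $k$ and all
$h$ from a countable basis of $Z$. Any module containing this pair contains $Z$,
and hence $W$.

\medskip
Finally, let $\Lambda$ be critical. If $W$ is the smallest module containing one
function $f$, then $f$ has no zeros, so it is constant by Lemma \ref{crit}(ii).
Thus $W=W_*$ is the least stable module. Conversely, by Section \ref{porder}, a
least stable module exists only if $G\in\EE_\pi$, and then it is generated by
$1$. \qed

\section{Proof of Theorem \ref{wild}}
\label{pwild}

\subsection{Uniqueness}
If $\dim\VV_0<\infty$, then $\Lambda$ is critical and no nonzero element of $\VV$
has infinitely many zeros. So $\VV=\PP$, and the only ideal of $\PP$ without
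common zeros is $\PP$ itself. It remains to apply Lemma \ref{dual}.

Let $\dim\VV_0=\infty$. The sum of $\VV_{-1}$ and a finite-dimensional subspace
of $\VV_0$ is $\sigma$-compact, hence meager, in $\VV_0$. By Baire's theorem we
can choose successively $f_1,f_2,f_3\in\VV_0$, linearly independent modulo
$\VV_{-1}$, such that $Gf_1$ has hull $I$ and $f_2$ does not vanish at the zeros
of $f_1$. If $p_j\in\PP$ and $\max\deg p_j=d\ge0$, then
$$
p_1f_1+p_2f_2+p_3f_3\in z^d(c_1f_1+c_2f_2+c_3f_3)+\VV_{d-1},
$$
where not all $c_j$ vanish. So this sum does not belong to $\VV_{d-1}$.

It follows that the spaces $W_c=\PP f_1+\PP(f_2+cf_3)$, $c\in\CC$, are pairwise
incomparable and meet each $\VV_n$ in a finite-dimensional subspace. Thus they
are modules. For all but countably many $c$ they have no common zeros, and Lemma
\ref{dual} gives (i).

\subsection{Universality}
We realize $S$ inside a backward shift, following the idea of Rota's model
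\cite{Rota}. Let $s$ be the space of rapidly decreasing sequences. By the
K\=omura--K\=omura theorem \cite[Corollary 29.9]{MV}, there are continuous linear
maps $\pi_j:X\to s$, $j\ge0$, which together embed $X$ isomorphically into a
countable product of copies of $s$. Let $\Omega$ be the Fr\'echet space of all
families $(y_{j,n})_{j,n\ge0}$ of elements of $s$, with the product topology.
Put $(By)_{j,n}=y_{j,n+1}$. The map $\iota x=(\pi_jS^nx)_{j,n}$ is an isomorphism
of $X$ onto a closed subspace of $\Omega$, and $\iota S=B\iota$.

Put $t_m=-\pi+1/m$ for $m\ge1$, and $m(j,k)=2^j(2k-1)$ for $j\ge0$, $k\ge1$. Let
$C_*$ be the space of $u\in C^\infty(a,b)$ which vanish with all derivatives at
$\pm\pi$. Define
$$
\Pi:C_*\to\Omega,\qquad (\Pi u)_{j,n}=\big(u^{(j+n)}(t_{m(j,k)})\big)_{k\ge1}.
$$
By Taylor's formula at $-\pi$, the map $\Pi$ is well defined and continuous.
Clearly $\Pi D=B\Pi$.

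We check that $\Pi$ is onto. Given $y\in\Omega$, put
$a_{l,m(j,k)}=y_{j,l-j}(k)$ for $l\ge j$, and $a_{l,m(j,k)}=0$ for $l<j$. For
fixed $l$ only finitely many $j$ contribute, so $(a_{l,m})_m\in s$. Prescribe
$u^{(l)}(t_m)=a_{l,m}$ and $u^{(l)}(\pm\pi)=0$. For $m'>m$ we have
$|t_m-t_{m'}|\ge(2m^2)^{-1}$, while the data of any given order at both points
are $O(m^{-N})$ for every $N$. So the compatibility conditions of Whitney's
extension theorem \cite{Wh} hold. We get $u\in C_*$ with $\Pi u=y$.

Put $L_1=\ker\Pi$ and $L_2=\Pi^{-1}(\iota X)$. These subspaces are
$D$-invariant. By the open mapping theorem, $\iota^{-1}\Pi$ induces an
isomorphism $L_2/L_1\to X$ which intertwines $D$ and $S$. Since
$L_I\subset L_1\subset L_2\subset C_*$, both subspaces have residual interval $I$
and contain no exponentials. \qed

\section{Examples}
\label{ex}

Case (i) of Theorem \ref{order} occurs for $\Lambda=\ZZ$, and for the spectra of
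infinite defect in \cite[Section 6]{BB}. We now treat the other two cases. In
both examples $\Lambda$ is a subset of $\ZZ$ of density one, so it is critical.
The first one is a simpler relative of the spectrum used in the counterexample
of \cite{ABB}.

\begin{example}
Let $\Lambda=\ZZ\setminus\{n^2:n\ge1\}$, so that
$G(z)=\sqrt z\,\sin\pi z/\sin\pi\sqrt z$. The elements of $\LL(\Lambda)$ are
exactly the subspaces $L_\tau$, $0\le\tau\le\pi$, given by
$$
\widehat{L_\tau^\perp}=\big\{G(z)\,F(\sqrt z):\ F\in\EE_\pi\text{ is even and
of exponential type at most }\tau\big\}.
$$
Spectral synthesis holds only for $\tau=\pi$.
\end{example}

\begin{proof}
For $\dist(z,\ZZ)\ge1/4$ we have $|\sin\pi z|\asymp e^{\pi|\ima z|}$ and
$$
|z|^{-1/2}e^{\pi|\ima\sqrt z|}\lesssim|\sin\pi\sqrt z|\le e^{\pi|\ima\sqrt z|}.
$$
By the maximum principle and the Paley--Wiener--Schwartz theorem,
$f\mapsto f(\zeta^2)$ is a bijection of $\VV$ onto the even functions in
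$\EE_\pi$. In both directions, a bound with a given polynomial factor implies a
bound with another fixed polynomial factor. Hence this bijection preserves
closedness of subspaces.

Thus the spaces $W_\tau=G^{-1}\widehat{L_\tau^\perp}$ are distinct stable
modules, $W_0=\PP$ and $W_\pi=\VV$. For $\tau<\pi$ we have
$W_\tau=\bigcap_{\tau'>\tau}W_{\tau'}$. For $\tau>0$, the dilations
$F(\rho\zeta)$, $\rho\uparrow1$, show that $W_\tau$ is the smallest closed
subspace containing all $W_{\tau'}$ with $\tau'<\tau$.

Any stable module $W$ contains $W_0$ and is comparable with every $W_\tau$. If
$\tau=\sup\{\tau':W_{\tau'}\subset W\}$, then $W_\tau\subset W\subset W_{\tau'}$
for all $\tau'\in(\tau,\pi]$. So $W=W_\tau$.
\end{proof}

\begin{example}
Let $\Gamma=\bigcup_{k\ge1}\{100^k+1,\dots,100^k+3^k\}$ and
$\Lambda=\ZZ\setminus\Gamma$. Then $\LL(\Lambda)$ is isomorphic to $[0,1)$.
\end{example}

\begin{proof}
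Here $G=\sin\pi z/(\pi U)$, where $U(z)=\prod_{n\in\Gamma}(1-z/n)$. Let
$x_k=100^k+1/2$. At this point, the blocks preceding the $k$th one give fewer
than $3^k/2$ factors, each of modulus at most $x_k$. The $3^k$ factors of the
$k$th block have modulus at most $3^k/100^k$, and all later factors have modulus
at most $1$. Therefore $|U(x_k)|\le\big(2\cdot(3/10)^k\big)^{3^k}$, and
$|G(x_k)|$ grows faster than any power of $x_k$. Thus $G\notin\EE_\pi$, and
Theorem \ref{order}(iii) applies.
\end{proof}

\end{document}
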